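\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\Fpbar}{\overline{\mathbf F}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gh}{\widehat G}
\newcommand{\Th}{\widehat T}
\newcommand{\Mh}{\widehat M}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title{Obvious Serre weights for unramified groups}
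\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Q_p$ be a finite extension and $G$ an unramified reductive group over $K$ with simply connected derived group. We prove that every tame inertial mod $p$ $L$-parameter for $G$ has an obvious Serre weight in the sense of Gee--Herzig--Savitt. We also prove that every semisimple mod $p$ $L$-parameter has a crystalline lift whose Hodge type is that of a Serre weight. There is no restriction on $p$ or $K$, and no genericity hypothesis.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results and reductions}
Let $p$ be any prime. Let $K\subset\Qpbar$ be finite over $\Q_p$, with ramification index $e$ and residue field of order $q=p^f$. Write $I_K\subset\Gal_K$ for the inertia group and $\Fr$ for a lift of arithmetic Frobenius. Let $G$ be an unramified connected reductive group over $K$ with simply connected derived group. Let $W$ be its Weyl group and $Y=X_*(\Th)$ the character lattice of a maximal torus. Frobenius acts on the based root datum by an automorphism $\pi$, and ${}^LG=\Gh\rtimes\langle\pi\rangle$.

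Gee, Herzig and Savitt \cite{GHS} build their explicit form of the weight part of Serre's conjecture from the \emph{obvious} weights of a tame parameter. These are the weights witnessed by crystalline lifts that become toral over an unramified extension. The other predicted weights are generated from obvious weights of the parameter and of its factorizations through Levi subgroups. Our purpose is to show that an obvious weight always exists.

Fix $\eta\in Y$ pairing to $1$ with every simple coroot. Let $Y_1$ be the set of weights whose pairings with the simple coroots lie in $[0,p-1]$. A tuple $\lambda=(\lambda_i)_{0\le i<f}$ in $Y_1$ determines a Serre weight $F(\lambda)$. Let $\omega_d$ be the fundamental character of $I_K$ of order $q^d-1$. For $w\in W\pi$ with $w^d=1$ and $\mu\in Y$, put
\[
\tau(w,\mu)=\Big(\sum_{k=0}^{d-1}q^kw^{-k}\mu\Big)\circ\omega_d\ :\ I_K\to\Th(\Fpbar).
\]
A \emph{tame inertial parameter} is a homomorphism $I_K\to\Gh(\Fpbar)$ that is trivial on wild inertia and extends to an $L$-parameter.

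\begin{defn}\label{def:obv}
The weight $F(\lambda)$ is \emph{obvious} for a tame inertial parameter $\tau$ if $\tau$ is $\Gh$-conjugate to
\[
\tau\Big(w,\ \sum_{i=0}^{f-1}\sum_{j=1}^{e}p^i\mu_{ij}\Big)
\]
for some $w\in W\pi$, some $\mu_{i1}\in W(\lambda_i+\eta)$, and some $\mu_{ij}\in W\eta$ for $j>1$.
\end{defn}

Up to normalization this is the notion of \cite[\S7.1]{GHS} when $G=\GL_n$, and of \cite[\S9.3]{GHS} when $K=\Q_p$. In the latter case it reads $\tau\cong\tau(w,\lambda+\eta)$.

\begin{thm}\label{thm:obv}
Every tame inertial parameter for $G$ has an obvious Serre weight.
\end{thm}

Label the embeddings $K\to\Qpbar$ as $\sigma_{ij}$, and extend them to $K^{\mathrm{ur}}$, so that $\sigma_{ij}$ induces the $p^i$-th power map on the residue field $\Fpbar$. We normalize Hodge--Tate weights so that a Lubin--Tate character has weights $1,0,\dots,0$. An $L$-parameter is \emph{semisimple} if its image centralizes a cocharacter $\xi$ of $\Gh$ and normalizes no proper parabolic subgroup of $\Mh=Z_{\Gh}(\xi)$.

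\begin{thm}\label{thm:lift}
Every semisimple $L$-parameter $\bar r:\Gal_K\to{}^LG(\Fpbar)$ has a crystalline lift $r:\Gal_K\to{}^LG(\Zpbar)$ with the following property. For some finite unramified $E/K$ and some $\lambda\in Y_1^f$, the restriction $r|_{\Gal_E}$ is valued in a maximal torus, and its Hodge--Tate cocharacter at $\sigma_{ij}$ is conjugate to $\lambda_i+\eta$ if $j=1$ and to $\eta$ if $j>1$.
\end{thm}

For $\GL_n$, Theorem~\ref{thm:obv} is proved in \cite[App.~B]{GHS} by a direct analysis of base $p$ expansions, and crystalline lifts of Serre weight are studied further in \cite{GHLS}. For sufficiently generic parameters the obvious weights can be written down directly; see \cite[\S10]{GHS} and \cite{LLHL}. To our knowledge the question was open for arbitrary parameters of general groups. For split groups, Lin \cite{Lin} constructs Hodge--Tate regular crystalline lifts of semisimple parameters, and Aoki \cite{Aok} does so with fixed abelianization. The new feature of Theorem~\ref{thm:lift} is that the weights are at once regular and $p$-restricted. In particular, the set $W^{\mathrm{cris}}(\bar r)$ in the Serre weight conjecture of Bhatt--Gee--Kisin \cite{BGK} is never empty.

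\begin{remark}
Some hypothesis on the derived group is needed. Take $G=\mathrm{PGL}_2$ over $\Q_p$ with $p$ odd, so that $Y=\Z\alpha$. The parameter $\tau(\pm1,a\alpha)$ is trivial only if $p\mp1$ divides $a$, which is incompatible with $1\le\langle a\alpha,\alpha^\vee\rangle\le p$.
\end{remark}

Both theorems follow from a statement about root systems. Let $R$ be a reduced root system spanning a Euclidean space $V$, with weight lattice $X$ and Weyl group $W$. In $X$, the symbol $\eta$ denotes the half-sum of the positive roots.

\begin{defn}
Let $\cS\subset X$ be the set of sums $\sum_{i=0}^{f-1}\sum_{j=1}^e p^i\mu_{ij}$ in which
\begin{itemize}
\item each $\mu_{i1}$ is $W$-conjugate to a weight whose pairings with the simple coroots lie in $[1,p]$, and
\item $\mu_{ij}\in W\eta$ for $j>1$.
\end{itemize}
For $w\in\Aut(R)$ and $\theta\in X$, we say that $(w,\theta)$ is \emph{representable} if $\theta+(q-w)X$ meets $\cS$. We write
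\[
x=(q-w)^{-1}\theta,\qquad R_x=\{\alpha\in R:\langle x,\alpha^\vee\rangle\in\Z\}.
\]
\end{defn}

Since $wx\equiv qx\pmod X$, the root system $R_x$ is stable under $w$.

\begin{thm}\label{thm:comb}
If $w$ preserves a system of positive roots in $R_x$, and in particular if $R_x=\varnothing$, then $(w,\theta)$ is representable.
\end{thm}

\begin{prop}\label{prop:reduction}
Theorem~\ref{thm:comb} implies Theorems~\ref{thm:obv} and~\ref{thm:lift}.
\end{prop}

\begin{proof}
Identify tame homomorphisms $I_K\to\Th(\Fpbar)$ with $(Y\otimes\Z_{(p)})/Y$ by sending $y$ to $((q^d-1)y)\circ\omega_d$, for $d$ sufficiently divisible. Then $\tau(w,\mu)$ corresponds to $(q-w)^{-1}w\mu$, and so depends only on $\mu$ modulo $(q-w)Y$.

A tame inertial parameter $\tau$ has cyclic image of order prime to $p$, so after conjugation it corresponds to some $y$. As $\tau$ extends to $\Gal_K$, there is $w\in W\pi$ with $wy\equiv qy\pmod Y$. The Weyl group of $R_y$ fixes $y$ modulo $Y$, so we can choose $w$ to preserve a positive system in $R_y$. For any such $w$ we have $\tau=\tau(w,\theta)$ with $\theta=(q-w)w^{-1}y\in Y$, and $R_{w^{-1}y}=R_y$.

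The map $Y\to X$ is onto, since the derived group is simply connected. By Theorem~\ref{thm:comb} we may therefore change $\theta$ modulo $(q-w)Y$ so that its image lies in $\cS$. Lift the summands to $Y$, taking those with $j>1$ in $W\eta$, and adjust $\mu_{01}$ by an element of $\ker(Y\to X)$. This gives $\theta=\sum p^i\mu_{ij}$ as in Definition~\ref{def:obv}, and proves Theorem~\ref{thm:obv}.

Now let $\bar r$ be semisimple, with $\xi$ and $\Mh$ as above. By Borel--Tits \cite{BT}, a group of automorphisms of $\Mh$ preserving a nontrivial unipotent subgroup preserves a proper parabolic subgroup. Hence $\bar r$ is tame. Every automorphism of a connected linear algebraic group preserves a Borel subgroup \cite[Thm.~7.2]{St68}. Applying this to $\bar r(\Fr)$ and using Borel--Tits again, we see that the connected centralizer of $\bar r(I_K)$ in $\Mh$ is a maximal torus. We may take it to be $\Th$.

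Then $\bar r|_{I_K}$ corresponds to some $y$, and $\bar r(\Fr)$ acts on $\Th$ by some $w\in W\pi$ with $wy\equiv qy$. No root of $R_y$ is orthogonal to $\xi$, so $\xi$ defines a $w$-stable positive system in $R_y$. By the above, $\bar r|_{I_K}=\tau(w,\sum p^i\mu_{ij})$ for this $w$.

Let $E/K$ be unramified of degree $d$, where $w^d=1$. Let $\chi:\Gal_E\to\mathcal O_E^\times$ be the Lubin--Tate character attached to a uniformizer of $K$. Let $\Gal_K$ act on $\Th(\Zpbar)$ through the unramified action $\Fr\mapsto w$. Choose a cocycle $c$ on $\Gal_K$ representing the corestriction of $\prod_{i,j}\mu_{ij}\circ\sigma_{ij}\chi$. Then
\[
c|_{\Gal_E}=\prod_{i,j}\prod_{k=0}^{d-1}(w^{-k}\mu_{ij})\circ\sigma_{ij}\Fr^k\chi ,
\]
and this reduces to $\bar r$ on inertia. Lift $\bar c(\Fr)^{-1}\bar r(\Fr)$ to $n\in N_{\Gh}(\Th)(\Zpbar)\pi$, and put $r(g)=c(g)n^{\deg g}$. This is a homomorphism lifting $\bar r$. Its restriction to $\Gal_E$ is an unramified twist of $c|_{\Gal_E}$, so $r$ is crystalline with the required Hodge--Tate cocharacters.
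\end{proof}

We prove Theorem~\ref{thm:comb} by induction on the rank. In Section~\ref{sec:blocks} we extend a solution from a $w$-stable Levi subsystem, by converting congruences into equations with bounded carries. Carry equations of this kind are used for $\GL_2$ by Kansal--Levin--Savitt \cite[Lem.~2.1]{KLS}. In Section~\ref{sec:alt} we treat most of the remaining $w$ by counting solutions with signs. That count rests on a form of Steinberg's theorem that restricted characters span the functions on semisimple classes \cite{St63}. It leads to the non-vanishing of a character sum at a regular point of a finite torus, a question of the type considered by Henniart \cite{Hen}. Two conjugacy classes need additional arguments, given in Section~\ref{sec:two}.

\subsection{Statement of AI use}
This paper and its proofs were produced by an AI model. No computer calculation is used, and the proofs have not been formally verified.

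\subsection{Notation and further preliminaries}
The set $\cS$ is stable under $\Aut(R)$. We may therefore replace $(w,\theta)$ by $(gwg^{-1},g\theta)$ for any $g\in\Aut(R)$. We write $Q$ for the root lattice and $\varpi_j$ for the fundamental weights, with coordinates and numbering as in \cite{Bou}. We say that $w$ is \emph{elliptic} if it fixes no nonzero vector. We use the fact that the stabilizer of a point in an affine Weyl group is generated by the reflections that it contains \cite[Ch.~V, \S3.3]{Bou}.

Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and put $V_d=\ker\Phi_d(w)$. For $d\ge3$, a prime $\ell$ is \emph{$d$-primitive} if $q$ has order $d$ modulo $\ell$; then $\ell\equiv1\pmod d$. The integer $\Phi_d(q)$ is a product of $d$-primitive primes, times either $1$ or the largest prime factor of $d$. A $d$-primitive prime exists unless $(q,d)=(2,6)$ \cite{Zsi}.

Conjugacy classes in exceptional Weyl groups are named as in \cite{Car}. The lists that we need are recalled in Section~\ref{sec:main}.

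\section{Blocks}\label{sec:blocks}

\subsection{Minimal counterexamples}
Throughout this section we suppose that Theorem~\ref{thm:comb} is false. We fix a counterexample $(R,e,f,w,\theta)$ with $R$ of least rank.

\begin{defn}
A \emph{block} is a nonzero $w$-stable subspace $U\subset V$ spanned by some of the fundamental weights $\varpi_j$ for some base of $R$. With $j$ running over these weights, put
\[
\Lambda=X\cap U=\bigoplus_j\Z\varpi_j,\qquad B=\Big\{\sum_j n_j\varpi_j:0\le n_j\le q-1\Big\}.
\]
Let $\Gamma\subset\Aut(R)$ be the subgroup acting trivially on $U^\perp$. For $w'$ a $\Gamma$-conjugate of $w$, let $M(w')$ be the complement of the image of $B$ in $\Lambda/(q-w')\Lambda$.
\end{defn}

\begin{lemma}\label{lem:box}
Let $U$ be a block. After changing $\theta$ modulo $(q-w)X$, there is $\nu\in\theta+\Lambda$ such that the class of $g\theta-\nu$ lies in $M(gwg^{-1})$ for every $g\in\Gamma$.
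\end{lemma}

\begin{proof}
The roots in $U^\perp$ form a $w$-stable Levi subsystem $R'$, and orthogonal projection maps $X$ onto its weight lattice with kernel $\Lambda$. The projection of $(w,\theta)$ satisfies the hypothesis of Theorem~\ref{thm:comb}. By minimality we may assume that $\theta$ projects to an element $\sum p^iu_{ij}\mu'_{ij}$ of the set $\cS$ for $R'$, with $u_{ij}\in W(R')$ and $\mu'_{ij}$ dominant.

Lift $\mu'_{ij}$ to the weight $\nu_{ij}\in X$ that pairs to $1$ with the remaining simple coroots, and put $\nu=\sum p^iu_{ij}\nu_{ij}$. The $u_{ij}$ fix $\Lambda$. We may add to each $\nu_{i1}$ any combination of the $\varpi_j\in U$ with coefficients in $[0,p-1]$, and so $\nu+B\subset\cS$. For $g\in\Gamma$ we have $g\theta\in\theta+\Lambda$, and $(gwg^{-1},g\theta)$ is not representable. The lemma follows.
\end{proof}

\begin{cor}\label{cor:minimal}
The element $w$ is elliptic, $R_x$ is empty, and $R$ is irreducible.
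\end{cor}

\begin{proof}
Suppose that $w$ fixes $z\ne0$, and choose a base for which $z$ is dominant. Write $w=u\pi$, with $u\in W$ and $\pi$ preserving the base. Then $\pi z$ is dominant and $W$-conjugate to $z$, so both $\pi$ and $u$ fix $z$. Hence $w$ permutes the fundamental weights occurring in $z$, and these span a block. A cycle of length $a$ contributes $\Z/(q^a-1)$ to $\Lambda/(q-w)\Lambda$. Base $q$ expansion shows that $M(w)=\varnothing$, contrary to Lemma~\ref{lem:box}. So $w$ is elliptic. Since $w$ fixes the sum of the positive roots of $R_x$, we get $R_x=\varnothing$.

By minimality $w$ permutes the irreducible components of $R$ transitively, say $X=\bigoplus_{j<a}w^jX'$. The map $\sum w^j\mu_j\mapsto\sum q^j\mu_j$ identifies $X/(q-w)X$ with $X'/(q^a-w^a)X'$. It carries $\cS$ onto the analogous set for $X'$, with $af$ in place of $f$. If $\theta\in X'$, the last component of $x$ is $w^{a-1}(q^a-w^a)^{-1}\theta$, so the condition $R_x=\varnothing$ is inherited. Minimality gives $a=1$.
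\end{proof}

\subsection{Bounding the carries}
Let $U$ be a block, and let $\gamma\in\Gamma$ commute with $w$. Put $\delta=(\gamma-1)\theta\in\Lambda$. By Lemma~\ref{lem:box}, for $g\in\Gamma$ the class of $g\gamma^k\delta$ is a difference of two elements of $M(gwg^{-1})$. Moreover
\begin{equation}\label{eq:delta}
\delta\in(q-w)\Lambda\quad\Longrightarrow\quad(\gamma-1)x\in\Lambda .
\end{equation}

\begin{lemma}\label{lem:carry}
Suppose that $\Lambda/(q-w)\Lambda$ is identified with $\Z/m$, that $\gamma$ acts on it as $\pm q$, and that $M(w)$ consists of $D+1$ consecutive classes. Then $\gamma^k\delta$ is represented by an integer $d_k$ with $|d_k|\le D$, and
\[
\pm q\,d_k-d_{k+1}=c_km,\qquad c_k\in\Z,\qquad |c_k|\le (q+1)D/m .
\]
The order of $\gamma$ is a period of $(d_k)$, and the sum over this period is $0$. If $(q+1)D<m$, then $(\gamma-1)x\in\Lambda$.
\end{lemma}

\begin{proof}
Represent the classes of $\gamma^k\theta-\nu$ in an interval of $D+1$ integers, and let the $d_k$ be the successive differences. This gives all but the last claim. If $(q+1)D<m$, then $c_k=0$ for all $k$, and periodicity forces $d_k=0$. Now use \eqref{eq:delta}.
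\end{proof}

\begin{prop}\label{prop:cycle}
Let $U$ be a block with basis $\ee_1,\dots,\ee_k$, whose fundamental weights are $\ee_1+\dots+\ee_j$ for $1\le j\le k$. Suppose that
\[
w\ee_j=-\ee_{j+1}\quad(j<k),\qquad w\ee_k=(-1)^k\ee_1 .
\]
If $\gamma\in\Gamma$ acts on $U$ as $\pm w$, then $(\gamma-1)x\in\bigoplus\Z\ee_j$.
\end{prop}

\begin{proof}
The map $\ee_j\mapsto(-q)^{j-1}$ identifies $\Lambda/(q-w)\Lambda$ with $\Z/(q^k+1)$. It sends the $j$-th fundamental weight to $\pm a_j$, where $a_j=(q^j-(-1)^j)/(q+1)$. From $a_{j+1}=qa_j+(-1)^j$ we obtain
\[
L_j:=1+(q-1)(a_1+\dots+a_j)=
\begin{cases}a_{j+1}+1&j\text{ odd},\\ a_{j+1}&j\text{ even}.\end{cases}
\]
Since $L_j\ge a_{j+1}$, induction shows that the sums $\sum_{i\le j}\pm n_ia_i$ with $0\le n_i<q$ fill an interval of $L_j$ integers. Now $a_{k+1}=q^k-a_k$. Lemma~\ref{lem:carry} therefore applies with $D=a_k-1$ for $k$ odd and $D=a_k$ for $k$ even. In both cases $(q+1)D<q^k+1$.
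\end{proof}

\begin{prop}\label{prop:small}
None of the following occurs.
\begin{enumerate}
\item[(a)] $R$ is exceptional or of type $D_4$, and $w\alpha=-\alpha$ for some root $\alpha$.
\item[(b)] $R$ is exceptional, and $w$ acts as a rotation of order $3$ or $6$ on a subsystem of type $A_2$, consisting of short roots if $R=G_2$.
\item[(c)] $R$ is $F_4$, $E_7$ or $E_8$, and $w^2\alpha=-\alpha$ for some root $\alpha$, short if $R=F_4$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) In these types every dominant root is a fundamental weight. Proposition~\ref{prop:cycle} with $k=1$ and $\gamma=s_\alpha$ gives $\alpha\in R_x$, a contradiction.

\medskip
(b) Let $\alpha,\alpha'$ be roots of the subsystem at angle $60^\circ$. Subsystems of type $A_2$ with a given root length are conjugate. We may thus assume that $\alpha=\varpi_j$ is dominant and that $\alpha-\alpha'$ is the simple root $\alpha_j$. Then $\alpha+\alpha'=2\varpi_j-\alpha_j$ is the fundamental weight at the node adjacent to $j$. So the plane of the subsystem is a block. We identify $\Lambda$ with $\Z[\zeta]$, where $\zeta=\exp(2\pi\sqrt{-1}/6)$, and its fundamental weights with $1$ and $\beta=1+\zeta$.

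Conjugation by $s_\alpha\in\Gamma$ inverts $w|_U$. A rotation $\gamma$ of order $3$ is a product of two reflections of the subsystem, so $(\gamma-1)x\in\Lambda$ would imply $R_x\ne\varnothing$. For such $\gamma$ we therefore have $\delta\notin(q-w)\Lambda$.

Suppose that $w|_U$ has order $6$. Take $w=\zeta^{-1}$ and $\gamma=-w$ on $U$. Then $m=q^2-q+1$ and $\beta\equiv2-q$, so $B$ covers $q^2-2q+2$ consecutive classes. Thus $D=q-2$ and $(q+1)D<m$, and Lemma~\ref{lem:carry} gives a contradiction.

Suppose that $w|_U$ has order $3$. Take $w=\gamma=\zeta^{-2}$ on $U$. Then $m=q^2+q+1$ and $\beta\equiv1-q$, so $B$ covers $q^2-q+1$ consecutive classes and $D=2q-1$. In Lemma~\ref{lem:carry} we have $|c_k|\le1$ and $c_0+c_1+c_2=0$. After shifting the index, $c_0=0$ and $c_2=-c_1$. Solving the three equations gives
\[
(q-1)d_0=q^2c_0+qc_1+c_2=(q-1)c_1 .
\]
Hence $d_0=\pm1$, and the elements $\pm\gamma^k\delta$ are congruent to the six units of $\Z[\zeta]$.

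Now apply $g=s_\alpha$. Every unit is a difference of two elements of $M(\zeta^2)$. Modulo $q-\zeta^2$, one unit is $q$, and $\beta\equiv q+2$. If $q\ge3$ then
\[
M(\zeta^2)\subset\{\,j(q+2)+q,\ j(q+2)+q+1\ :\ 0\le j\le q-2\,\}.
\]
A difference of two of these integers has absolute value at most $q^2-3$, so if it is congruent to $q$ modulo $m$, it equals $q$. But it is congruent to $0$ or $\pm1$ modulo $q+2$, a contradiction. If $q=2$ then $M(\zeta^2)=\{2,3,6\}\subset\Z/7$, and again $q$ is not a difference.

\medskip
(c) The root $\alpha'=w\alpha$ is orthogonal to $\alpha$. Such pairs form a single $W$-orbit. We may thus take $(\alpha,\alpha+\alpha')$ to be $(\varpi_4,\varpi_1)$ in $F_4$, $(\varpi_1,\varpi_6)$ in $E_7$, and $(\varpi_8,\varpi_1)$ in $E_8$. This gives a block with $\Lambda=\Z[\sqrt{-1}]$ and fundamental weights $1$ and $1+\sqrt{-1}$. Here $m=q^2+1$. Take $\gamma=s_\alpha s_{\alpha'}$, and note that $s_{\alpha'}\in\Gamma$ acts as complex conjugation.

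The set $M(-\sqrt{-1})$ consists of $q$ consecutive classes. Hence $\bar\delta\equiv a$ modulo $q+\sqrt{-1}$, for an integer $a$ with $|a|\le q-1$, and so $\delta\equiv a$ modulo $q-\sqrt{-1}$. On the other hand,
\[
M(\sqrt{-1})=\{\,j(q+1)+q:0\le j\le q-2\,\}.
\]
So $a\equiv j(q+1)\pmod m$ for some $j$ with $|j|\le q-2$. The two sides differ by at most $q^2-3$. They are therefore equal, and $a=0$. Now \eqref{eq:delta} gives $\alpha\in R_x$, a contradiction.
\end{proof}

\section{The alternating sum}\label{sec:alt}

In this section and the next, $R$ is irreducible and $R_x=\varnothing$. We do not assume that $(w,\theta)$ is a counterexample.

\subsection{A criterion for representability}
Let $Y$ now be the character lattice of a root datum with root system $R$, such that $Y\to X$ is onto and the action of $\langle W,w\rangle$ lifts to $Y$. Lift $\theta$ and $\eta$ to $Y$. Put
\[
A=Y/(q-w)Y,\qquad T=\operatorname{Hom}(A,\CC^\times).
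\]
These are finite groups of order prime to $p$. We write $\mu(t)$ for the pairing between them, and call $t$ \emph{regular} if $\alpha(t)\ne1$ for all roots $\alpha$. Let $C$ be the centralizer of $w$ in $W$, put $\eps(u)=\det(u)^{ef}$, and define
\[
\phi(t)=\sum_{u\in C}\eps(u)\,(u\theta)(t).
\]

The coroot lattice is saturated in the dual of $Y$. By the fact on affine Weyl groups recalled above, the stabilizer of $t\in T$ in $W$ is generated by the $s_\alpha$ with $\alpha(t)=1$. Dually, if $Y/Q$ is torsion-free, the stabilizer in $C$ of the class of $\theta'\in Y$ is $C\cap W(R_{x'})$, where $x'=(q-w)^{-1}\theta'$. In that case the classes $u\theta$ for $u\in C$ are distinct, and so $\phi\ne0$.

Unless stated otherwise we take
\[
Y=\{(\mu,\nu)\in X\times X:\mu-\nu\in Q\},
\]
with roots $(\alpha,0)$. The group $\Aut(R)$ acts naturally on the first factor and through diagram automorphisms on the second. Here $Y/Q\cong X$ is torsion-free.

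\begin{prop}\label{prop:criterion}
If $\phi(t_0)\ne0$ for some regular $t_0\in T$, then $(w,\theta)$ is representable.
\end{prop}

\begin{proof}
Put $J_\mu(t)=\sum_{u\in W}\det(u)(u\mu)(t)$. For $\lambda$ dominant, let $\chi_\lambda=J_{\lambda+\eta}/J_\eta$ be the Weyl character. We claim that the functions
\begin{equation}\label{eq:products}
\prod_{i=0}^{f-1}\chi_{\lambda_i}(t^{p^i}),\qquad\lambda_i\in Y_1,
\end{equation}
span the restriction of $\CC[Y]^W$ to $T$.

We show that $\chi_\nu$ lies in their span by induction on the height of $\nu$, meaning its pairing with the sum of the positive coroots. Write $\nu=\sum p^i\lambda_i+q\nu'$, with $\lambda_i\in Y_1$ and with $\nu'$ either zero or dominant of positive height. The product of \eqref{eq:products} with $\chi_{\nu'}(t^q)$ is $\chi_\nu$ plus a combination of characters of smaller height. If $\nu'=0$ we are done. Otherwise, on $T$ we have $\chi_{\nu'}(t^q)=\chi_{\pi\nu'}(t)$, where $\pi$ is the diagram automorphism underlying $w$. So on $T$ that product is itself a combination of characters of smaller height. This proves the claim.

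Put $P(t)=\prod_iJ_\eta(t^{p^i})^e$, and consider the linear form
\[
L(h)=\sum_{t\in T}\overline{\theta(t)}\,P(t)\,h(t).
\]
Since $t_0$ has trivial stabilizer in $W$, we have $Wt_0\cap T=Ct_0$. Invariants separate orbits, so the indicator function of $Ct_0$ is the restriction of an element of $\CC[Y]^W$. The value of $L$ on it is $P(t_0)\overline{\phi(t_0)}$. This is nonzero, because each $t_0^{p^i}$ is regular.

Hence $L$ is nonzero on some product \eqref{eq:products}. In other words, the character $\theta$ of $T$ occurs in
\[
\prod_iJ_{\lambda_i+\eta}(t^{p^i})\,J_\eta(t^{p^i})^{e-1}.
\]
Every weight in the expansion of this product maps into $\cS$.
\end{proof}

\subsection{Primitive primes}
Subscripts $\ell$ and $\ell'$ denote the $\ell$-primary and prime-to-$\ell$ parts of a finite abelian group.

\begin{lemma}\label{lem:primitive}
Let $\ell$ be a $d$-primitive prime not dividing $|\Aut(R)|$, and let $\ell^a$ exactly divide $\Phi_d(q)$. If $\Phi_d$ has multiplicity $k$ in the characteristic polynomial of $w$ on $Y$, then $A_\ell\cong(\Z/\ell^a)^k$. The image of a root in $A_\ell$ is zero if the root is orthogonal to $V_d$, and has order $\ell^a$ otherwise.
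\end{lemma}

\begin{proof}
Let $\zeta\in\Z_\ell$ be the root of unity congruent to $q$. The $\zeta$-eigenspace $Y_\zeta$ is a direct summand of $Y\otimes\Z_\ell$ of rank $k$, and $q-w$ is invertible on its complement. So $A_\ell=Y_\zeta/\ell^a$.

Let $N$ be the $\Z_\ell$-span of the roots $w^j\alpha$, and $W'$ the group generated by their reflections. If $z\in Y\otimes\Z_\ell$ lies in $\Q_\ell N$, then $|W'|z=\sum_{u\in W'}(z-uz)\in N$. Thus $N$ is saturated. The component of $\alpha$ in $Y_\zeta$ generates $N\cap Y_\zeta$, so it is zero or primitive. It is zero exactly when $\alpha\perp V_d$.
\end{proof}

\begin{prop}\label{prop:simple}
Let $d\ge3$ with $(q,d)\ne(2,6)$. Suppose that $\Phi_d$ has multiplicity one in the characteristic polynomial of $w$ on $Y$, that no root is orthogonal to $V_d$, and that no prime congruent to $1$ modulo $d$ divides $|\Aut(R)|$. Then $(w,\theta)$ is representable.
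\end{prop}

\begin{proof}
Choose a $d$-primitive prime $\ell$. By Lemma~\ref{lem:primitive}, $T_\ell$ is cyclic, and every element of $T$ with nontrivial $\ell$-part is regular. If $\theta$ is trivial on $T_\ell$, then $\phi$ is nonzero and invariant under translation by $T_\ell$, so it is nonzero at a regular element.

Otherwise choose $t\in T_\ell$ such that $\theta(t)$ has order $\ell$. The group $C$ acts freely on the elements of order $\ell$ in $T_\ell$, as these are regular. So the numbers $(u\theta)(t)$ are distinct primitive $\ell$-th roots of unity. They are linearly independent over $\Q$, and $\phi(t)\ne0$. In both cases Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{prop}\label{prop:double}
Suppose that $w$ has characteristic polynomial $\Phi_d^2$ on $V$, where either $R=E_8$ and $d\in\{5,8,10,12\}$, or $R=D_4$ and $d\in\{3,6\}$. Then $(w,\theta)$ is representable.
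\end{prop}

\begin{proof}
Take $Y=X$. Since $w$ has no real eigenvalue, $\eps$ is trivial on $C$. A $d$-primitive prime $\ell$ does not divide $|\Aut(R)|$. For $t\in T_\ell$, the number $\phi(t)$ is a sum of $|C|$ roots of unity of $\ell$-power order, and so is nonzero modulo a prime above $\ell$. It therefore suffices to find a regular element of $T_\ell$.

The roots fall into $N=|R|/\operatorname{lcm}(2,d)$ orbits under $\langle w,-1\rangle$. The roots in one orbit have a common kernel, of index $\ell^a$ in $T_\ell$. So a regular element exists if $\ell^a\ge N$.

For $E_8$ and $d=5,8,10,12$ we have $N=24,30,24,20$. We can arrange $\ell^a\ge N$ unless the primitive part of $\Phi_d(q)$ is $11,17,11,13$ respectively. That forces $\Phi_d(q)\le55$, so $q=2$ and $\Phi_d(q)=\ell$. In this case $T=T_\ell$. Choose $g\in W$ with $gwg^{-1}=w^{-1}$. As $X$ is self-dual, $\mu\mapsto\exp(2\pi\sqrt{-1}\,(gx,\mu))$ is an element of $T$, and it is regular because $R_x=\varnothing$.

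For $D_4$ we have $N=4<\ell$, so only $(q,d)=(2,6)$ remains. Then $(2-w)^{-1}X/X\cong\mathbf F_3^2$, and each orbit of roots defines a linear form on this plane, up to sign. Any two orbits generate $R$, so the four forms are pairwise independent. Their kernels cover the plane, which is incompatible with $R_x=\varnothing$.
\end{proof}

\section{Two remaining classes}\label{sec:two}

Let $c$ be a Coxeter element of $E_6$. Its characteristic polynomial is $\Phi_3\Phi_{12}$. The space $\ker\Phi_{12}(c)$ is the $(-1)$-eigenspace of the involution $c^6$, and so is spanned by a subsystem of type $D_4$. No root of $E_6$ is orthogonal to this subsystem. The roots of $E_7$ orthogonal to it form a Levi subsystem of type $3A_1$.

\begin{prop}\label{prop:E7}
If $R=E_7$ and $w=-c$, then $(w,\theta)$ is representable.
\end{prop}

\begin{proof}
Let $\pm\beta_1,\pm\beta_2,\pm\beta_3$ be the roots orthogonal to $V_{12}$. On their span $w$ has characteristic polynomial $\Phi_2\Phi_6$, so it permutes the six roots cyclically. Since $\bigoplus\Z\beta_i$ is saturated in $Y$, the root $\beta_1$ has order $q^3+1$ in $A$.

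Let $\alpha\in V_{12}$ be a root. From $\Phi_{12}(q)x\equiv\Phi_{12}(w)x\pmod X$ we get $\Phi_{12}(q)\langle x,\alpha^\vee\rangle\in\Z$, whereas $\langle x,\alpha^\vee\rangle\notin\Z$. So $\theta$ is nontrivial on $T_\ell$ for some prime $\ell$ dividing $\Phi_{12}(q)$. As $3\nmid\Phi_{12}(q)$, this prime is $12$-primitive, and $T_\ell$ is cyclic.

Choose $t\in T_\ell$ such that $\zeta=\theta(t)$ has order $\ell$. By Lemma~\ref{lem:primitive}, for $t'\in T_{\ell'}$ the element $tt'$ is regular as soon as $\beta_1(t')\ne1$. An element $u\in C$ satisfies $(u\theta)(t)=\zeta$ exactly when it fixes the elements of order $\ell$ in $T_\ell$. This means that $u\in C\cap\langle s_{\beta_1},s_{\beta_2},s_{\beta_3}\rangle=\{1,s\}$, where $s=s_{\beta_1}s_{\beta_2}s_{\beta_3}$.

The primitive $\ell$-th roots of unity are linearly independent over any cyclotomic field of conductor prime to $\ell$. Hence $\phi(tt')\ne0$ as soon as
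\[
(\theta-s\theta)(t')\ne-\eps(s).
\]
The character $\theta-s\theta$ is nontrivial, and it is trivial on $T_\ell$. So this condition excludes at most half of $T_{\ell'}$. The condition $\beta_1(t')\ne1$ excludes a proportion $1/(q^3+1)$. Some $t'$ satisfies both, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{prop}\label{prop:E6}
If $R=E_6$ and $-w$ has type $D_4(a_1)$, then $(w,\theta)$ is representable.
\end{prop}

\begin{proof}
We have $V=V_4\oplus V_2$, and the roots in $V_4$ form a system $D_4$. Let $\Xi_1,\Xi_2,\Xi_3\subset V_4$ be the sets of weights of its three $8$-dimensional representations. Each is stable under $w$. The other roots are $\pm b_j+\xi$ with $\xi\in\Xi_j$, where $b_1,b_2,b_3\in V_2$ are unit vectors with sum zero. Given $\xi\in\Xi_j$, we can write $\Xi_j=\{\pm\ee_1,\dots,\pm\ee_4\}$ with $\ee_1=\xi$, $\ee_2=w\ee_1$ and $\ee_4=w\ee_3$. We call such coordinates \emph{adapted}. The map $1+w$ is a bijection from $\bigcup\Xi_j$ to $D_4$.

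\medskip
\textbf{The case $q\ge4$.} The number $q^2+1$ does not divide $10$, so it is exactly divisible by an odd prime power $n=\ell^a\ge13$, with $\ell\ge5$. In adapted coordinates $A_\ell$ is free over $\Z/n$ on $\ee_1,\ee_3$, and we write elements of $T_\ell$ as pairs $(t_1,t_2)\in(\Z/n)^2$. The numbers $q\pm1$ are units modulo $n$, and $\langle q\rangle=\{\pm1,\pm q\}$. The root $\pm b_j+\xi$ has the same kernel on $T_\ell$ as $\xi$ and as $(1+w)\xi$. So $(t_1,t_2)$ is regular exactly when
\[
t_1\ne0,\qquad t_2\ne0,\qquad t_1\notin\langle q\rangle t_2 .
\]
Such pairs exist.

Suppose that $\phi$ vanishes at all regular elements of $T$. Let $C'$ be the stabilizer in $C$ of the prime-to-$\ell$ part of $\theta$. Then $C'=C\cap W(R')$ for a $w$-stable subsystem $R'$. By independence of the characters of $T_{\ell'}$, the function
\[
\psi(t)=\sum_{u\in C'}\eps(u)(u\theta)(t)
\]
on $T_\ell$ vanishes at all regular elements. Its terms are distinct characters, so $\psi\ne0$.

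The group $C$ embeds in the product of $\Aut(D_4)$ and a dihedral group of order $12$, so $\ell\nmid|C'|$. If $\eps$ were trivial on $C'$, then $\psi$ would vanish nowhere, as in Proposition~\ref{prop:double}. Hence $\eps=\det$, and it is nontrivial on $C'$. Elements of $C\cap W(D_4)$ have determinant $1$, so $R'$ contains some root $b_j+\xi$.

For any such root, take adapted coordinates. Then $R'$ contains $\pm\ee_1\pm b_j$ and $\pm\ee_2\pm b_j$, and hence also $\pm\ee_1\pm\ee_2$. So $C'$ contains the element of determinant $-1$ given by $\ee_1\mapsto\ee_2\mapsto-\ee_1$ and $b_j\mapsto-b_j$. Therefore
\begin{equation}\label{eq:anti}
\psi(qt_1,t_2)=-\psi(t_1,t_2).
\end{equation}
In particular $\psi$ vanishes on the kernel of $\xi$. If $R'=R$, this holds for all $\xi$, and $\psi=0$. So $R'\ne R$.

If $R'$ also contained $b_{j'}+\xi'$ with $j'\ne j$, it would contain $(1+w)\xi'$ and $w(1+w)\xi'$. Together with $\pm\ee_1\pm\ee_2$ these generate $D_4$, and then $R'=R$. So $R'$ lies in the system $D_5$ on $\ee_1,\dots,\ee_4,b_j$. Consequently $C'$ acts on $A_\ell$ by monomial matrices with entries in $\langle q\rangle$. At most $8$ frequencies in $\Z/n$ thus occur in $\psi$, in either variable.

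Fix $t_2\ne0$. The function $\psi(\cdot,t_2)$ is supported on $\langle q\rangle t_2$. If it is nonzero, then by \eqref{eq:anti} its Fourier coefficient at $y$ is a nonzero multiple of
\[
\cos(2\pi yt_2/n)-\cos(2\pi qyt_2/n).
\]
This is nonzero for every unit $y$, and there are at least $12$ units. So $\psi$ is supported on $t_2=0$. But then all $n$ frequencies occur in the second variable, a contradiction. Hence Proposition~\ref{prop:criterion} applies.

\medskip
\textbf{The cases $q=2,3$.} The projection $\theta'$ of $\theta$ to $V_4$ is a weight of $D_4$, so it lies in $\Z^4$ in some system of adapted coordinates. Write $\theta'\equiv y_1\ee_1+y_2\ee_3$ modulo $(q-w)\Z^4$, with $y_1,y_2\in\Z/(q^2+1)$. The condition $R_x=\varnothing$ gives $(q\pm1)y_i\ne0$ and $y_1\notin\langle q\rangle y_2$. This is impossible for $q=2$.

For $q=3$ it says that $y_1,y_2\in\Z/10$ are prime to $5$ and have opposite parity. The signed permutations commuting with $w$ act transitively on such pairs. The weight $(5,3,1,0)$ gives the pair $(4,1)$, and its sum with $\eta'=(3,2,1,0)$ gives $(3,2)$. After inserting pairs $\eta',-\eta'$ and changing $\theta$ modulo $(3-w)X$, we may assume that
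\[
\theta'=\mu_1+\dots+\mu_e,\qquad\mu_1\in W(D_4)(5,3,1,0),\qquad\mu_k\in W(D_4)\eta'\quad(k>1).
\]
Put $h_j=\max_{\xi\in\Xi_j}(\mu_1,\xi)$, so that $2h_j\in\{9,10\}$. For $k>1$ the corresponding maximum is $3$. For a sign $s$, define the integer
\[
N_j^s=s(\theta,b_j)-h_j-4(e-1).
\]
We have $N_j^++N_j^-\not\equiv0\pmod4$ for each of the three $j$. So there are $j\ne j'$ and a sign $s$ such that neither $N_j^s$ nor $N_{j'}^s$ is divisible by $4$.

For each $k$, take the base of $D_4$ that makes $\mu_k$ dominant. Extend it to a base of $R$ by $sb_j+\xi$ and $sb_{j'}+\xi'$, where $\xi\in\Xi_j$ and $\xi'\in\Xi_{j'}$ are the lowest weights. The two new fundamental weights form the basis of $V_2$ dual to $sb_j,sb_{j'}$, and $3-w$ multiplies them by $4$. We may therefore assume that $N_j^s,N_{j'}^s\in[1,3]$.

Lift $\mu_1$ to the weight pairing to $N_j^s$ and $N_{j'}^s$ with its two new simple roots. For $k>1$, lift $\mu_k$ to the weight pairing to $1$ with both. These lifts have sum $\theta$, and they exhibit $\theta\in\cS$.
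\end{proof}

\section{The main theorems}\label{sec:main}

We now prove Theorem~\ref{thm:comb}. By Proposition~\ref{prop:reduction}, this also gives Theorems~\ref{thm:obv} and~\ref{thm:lift}.

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Take a counterexample of least rank. By Corollary~\ref{cor:minimal}, $R$ is irreducible, $w$ is elliptic and $R_x=\varnothing$. We reach a contradiction in each type. In the classical types we write $x=\sum x_i\ee_i$.

\medskip
\textbf{Type $A_{n-1}$ with $w=-1$.} The coordinates $\theta_1,\dots,\theta_n$ are distinct modulo $q+1$. Put $b=e(q-1)/(p-1)-1$. The set $\cS$ contains every weight whose pairings with the simple coroots lie in $[b+1,b+q]$. If $e\ge2$, the same holds with $b-2$ in place of $b$, by taking $\mu_{02}=-\eta$. We can thus assume that $b$ does not have order exactly $2$ modulo $q+1$. For $e=1$ this is automatic, since either $q+1$ is odd or $0\le2b<q+1$.

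Draw an arrow $i\to i'$ when $i\ne i'$ and $\theta_i-\theta_{i'}\equiv b$. The components of this graph are directed paths and directed cycles of length at least $3$. List the components one after another, each against the direction of its arrows. In the resulting order no consecutive difference is congruent to $b$. Hence $(w,\theta)$ is representable.

\medskip
\textbf{Type $A_{n-1}$ with $n\ge3$ and $w\in W$.} Here $w$ is an $n$-cycle, and Proposition~\ref{prop:simple} applies with $d=n$ unless $(q,n)=(2,6)$. In that case take $Y=\Z^6$. Then $T$ has $63$ elements, of which $9$ are not regular, and
\[
\sum_{t\in T}|\phi(t)|^2=6\cdot63>9\cdot6^2 .
\]
So Proposition~\ref{prop:criterion} applies.

\medskip
\textbf{Type $A_{n-1}$ with $w\notin W$ and $w\ne-1$.} Here $-w$ is a permutation whose cycles have odd length. It has a cycle $\gamma=(1\,2\cdots k)$ with $k\ge3$. If $k<n$, Proposition~\ref{prop:cycle} gives $x_1-x_2\in\Z$, contrary to $R_x=\varnothing$. If $k=n$, Proposition~\ref{prop:simple} applies with $d=2n$ unless $(q,n)=(2,3)$. In that case $(q-w)X=Q$, and $e\eta+\{0,\varpi_1,\varpi_2\}\subset\cS$ meets every class.

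\medskip
\textbf{Types $B_n$ $(n\ge3)$, $C_n$ $(n\ge2)$ and $D_n$ $(n\ge4)$, with $w$ a signed permutation.} All cycles of $w$ are negative. Consider a cycle of length $k$, with $k\le n-1$ in type $B$ and $k\le n-2$ in type $D$. After conjugation by a signed permutation it spans a block as in Proposition~\ref{prop:cycle}, and we let $\gamma$ act on this block as $w$. If $k\ge2$ we get $x_1+x_2\in\Z$, which is impossible. So $k=1$ and $2x_1\in\Z$.

Since $R_x=\varnothing$, the number of $i$ with $2x_i\in\Z$ is zero in type $B$, at most one in type $C$, and at most two in type $D$. This rules out type $C$. In the other types, either $w$ is a single cycle, or $R=D_n$ and $w$ has cycle type $(n-1,1)$ with $2x_n\in\Z$. Proposition~\ref{prop:simple} applies with $d=2n$ or $d=2n-2$ respectively, unless $(q,d)=(2,6)$.

In that case $R$ is $B_3$ or $D_4$, and we may take $-w$ to be the permutation $(1\,2\,3)$. The group $X/(2-w)X$ is $\Z/9$ or $\Z/9\times\Z/3$, with $\ee_j\mapsto(-2)^{j-1}\in\Z/9$ for $j\le3$. The component of $\theta$ in $\Z/9$ is a unit, since otherwise $x_1-x_2\in\Z$. In type $D_4$ its component in $\Z/3$ is zero, since $2x_4\in\Z$. The classes with these properties form one orbit under $w$. One of the elements $e\eta$ and $e\eta+\ee_1$ of $\cS$ lies in such a class, and $\cS$ is stable under $w$.

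\medskip
\textbf{Type $D_4$, remaining cases.} If $w$ is not conjugate in $\Aut(R)$ to a signed permutation, its diagram automorphism has order $3$. Its characteristic polynomial is then $\Phi_{12}$, $\Phi_3^2$, $\Phi_6^2$ or $\Phi_2^2\Phi_6$, by the list below for $W(F_4)=\Aut(D_4)$. The first three are covered by Propositions~\ref{prop:simple} and~\ref{prop:double}. In the last case $-w$ preserves a base, so it fixes a highest root, and Proposition~\ref{prop:small}(a) applies.

\medskip
For the exceptional types we use Carter's tables \cite[Tables~3 and 7--11]{Car}.

\medskip
\textbf{Types $G_2$ and $F_4$.} In $G_2$ the element $w$ is a rotation, and Proposition~\ref{prop:small}(a) or (b) applies. The nine elliptic classes of $F_4$ are covered as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
characteristic polynomial & Proposition\\
\midrule
$\Phi_2^4$, $\Phi_2^2\Phi_4$ (types $4A_1$ and $A_3+\widetilde A_1$) & \ref{prop:small}(a)\\
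$\Phi_3^2$, $\Phi_6^2$, $\Phi_2^2\Phi_6$ (two classes, with $-w$ of type $A_2$ or $\widetilde A_2$) & \ref{prop:small}(b)\\
$\Phi_4^2$ & \ref{prop:small}(c)\\
$\Phi_8$, $\Phi_{12}$ & \ref{prop:simple}\\
\bottomrule
\end{tabular}
\end{center}

\medskip
\textbf{Type $E_6$ with $w\in W$.} The elliptic classes are $A_5+A_1$, $3A_2$, $E_6(a_2)$, $E_6(a_1)$ and $E_6$. The first falls under Proposition~\ref{prop:small}(a) and the second under (b). So does the third: its characteristic polynomial is $\Phi_3\Phi_6^2$, and $V_6$ contains a root, being the $(-1)$-eigenspace of the involution $w^3$. The last two fall under Proposition~\ref{prop:simple}, with $d=9$ and $d=12$.

\medskip
\textbf{Types $E_6$, $E_7$ and $E_8$ with $-w\in W$.} The element $-w$ has no eigenvalue $-1$. Suppose first that its Carter diagram has rank less than $8$. The possibilities, and the propositions that cover them, are as follows. A dash means that the class does not occur.
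\begin{center}
\begin{tabular}{llll}
\toprule
type of $-w$ & $E_6$ & $E_7$ & $E_8$\\
\midrule
$\varnothing$, $A_4$ & \ref{prop:small}(a) & \ref{prop:small}(a) & \ref{prop:small}(a)\\
$A_2$, $2A_2$, $3A_2$, $E_6(a_2)$ & \ref{prop:small}(b) & \ref{prop:small}(b) & \ref{prop:small}(b)\\
$A_4+A_2$ & -- & \ref{prop:small}(b) & \ref{prop:small}(b)\\
$D_4(a_1)+A_2$ & -- & -- & \ref{prop:small}(b)\\
$D_4(a_1)$ & \ref{prop:E6} & \ref{prop:small}(c) & \ref{prop:small}(c)\\
$D_6(a_1)$ & -- & \ref{prop:small}(c) & \ref{prop:small}(c)\\
$A_6$ & -- & \ref{prop:simple}, $d=14$ & \ref{prop:small}(a)\\
$E_6(a_1)$ & \ref{prop:simple}, $d=18$ & \ref{prop:simple}, $d=18$ & \ref{prop:small}(a)\\
$E_6$ & \ref{prop:simple}, $d=12$ & \ref{prop:E7} & \ref{prop:small}(a)\\
\bottomrule
\end{tabular}
\end{center}
For the entries (a), some root is orthogonal to the diagram. For the entries (c), an element of type $D_k(a_1)$ has a negative $2$-cycle. For Proposition~\ref{prop:simple}, we use that no root of $E_7$ is orthogonal to $A_6$ or $E_6$, and that no root of $E_6$ is orthogonal to $D_4$.

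There remain the $17$ classes of $W(E_8)$ with no eigenvalue $\pm1$. Elliptic classes of $W(E_8)$ are determined by their characteristic polynomials.
\begin{itemize}
\item For $\Phi_{15}$, $\Phi_{20}$, $\Phi_{24}$ and $\Phi_{30}$, use Proposition~\ref{prop:simple}.
\item For $\Phi_5^2$, $\Phi_8^2$, $\Phi_{10}^2$ and $\Phi_{12}^2$, use Proposition~\ref{prop:double}.
\item In seven classes, $w$ or $-w$ has polynomial $\Phi_3^4$, $\Phi_3\Phi_9$, $\Phi_3^2\Phi_{12}$ or $\Phi_3^2\Phi_6^2$. These are realized by elliptic elements of $W(E_6)\times W(A_2)$, so Proposition~\ref{prop:small}(b) applies.
\item The polynomials $\Phi_4^4$ and $\Phi_4^2\Phi_{12}$ are realized in $W(D_8)$ by the negative cycle types $(2,2,2,2)$ and $(6,2)$, so Proposition~\ref{prop:small}(c) applies.
\end{itemize}
No counterexample exists, and the proof is complete.
\end{proof}

\end{document}
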